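\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}

\title{A short proof of the Cauchy theory for the 2D gravity-capillary waves\\ with rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nguyen's theorem that the 2D gravity-capillary water waves system, over an arbitrary bottom, is uniquely solvable in $H^{s+\frac12}\times H^s$ for $s>\frac94$. The semi-classical Strichartz estimate is derived from an interaction identity in which the rough transport term cancels. No paracomposition, parametrix or dispersive estimate is needed. The difference of two solutions is controlled by a relative energy, with no further use of dispersion.
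\end{abstract}

\section{Introduction}

\subsection{The equations}
An ideal irrotational fluid fills the region
$\Omega_t=\{(x,y)\in\mathcal O: y<\eta(t,x)\}$. Here $\mathcal O\subset\R^2$ is a fixed connected open set which contains the free surface $\Sigma_t=\{y=\eta(t,x)\}$ and everything above it. The bottom $\Gamma=\partial\mathcal O$ may be empty and needs no regularity, but it is always required to lie at a positive distance $\dist(\eta(t),\Gamma)$ from $\Sigma_t$.

The velocity potential $\phi$ minimizes $\int_{\Omega_t}|\nabla\phi|^2$ among functions with trace $\psi$ on $\Sigma_t$. Write $(V,B)=\nabla\phi|_{\Sigma_t}$ and $G(\eta)\psi=B-V\eta_x$. The motion is governed by
\begin{equation}\label{ww}
\partial_t\eta=G(\eta)\psi,\qquad \partial_t\psi=-g\eta+H(\eta)-\mathcal N,
\end{equation}
where $H(\eta)=\partial_x\big(\eta_x/\sqrt{1+\eta_x^2}\big)$ and
\[
\mathcal N=\frac12\psi_x^2-\frac12\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{1+\eta_x^2}=\frac12(V^2-B^2)+VB\eta_x .
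\]
We also write \eqref{ww} as $\partial_t(\eta,\psi)=\cR(\eta,\psi)$, with $\cR=(\cR_1,\cR_2)$.

\subsection{The problem}
Alazard, Burq and Zuily solved \eqref{ww} in $H^{s+\frac12}\times H^s$ for $s>\frac52$ \cite{ABZ1}. They then showed \cite{ABZ2} that these solutions gain $\frac14$ of a derivative over the Sobolev embedding in $L^4_tL^\infty_x$; see also \cite{CHS}. This is the \emph{semi-classical Strichartz estimate}. De Poyferr\'e and Nguyen extended the paradifferential reduction and the energy estimate to $s>2$, assuming control of a H\"older norm \cite{PN1}, and solved the Cauchy problem for $s>\frac52-\frac3{20}$ \cite{PN2}. Nguyen \cite{Ng} reached $s>\frac94$.

Later, Ai \cite{Ai} used wave packets to treat all dimensions; in the present setting he obtains $s>\frac52-\frac3{14}$. In infinite depth, Wan applied the Strichartz estimate of \cite{Ng} to flows with constant vorticity \cite{Wan1}, and lowered the regularity in the irrotational case by means of holomorphic coordinates and modified energies \cite{Wan2}.

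The argument of \cite{Ng} has three parts. A global, quantitative version of Alinhac's paracomposition is built in order to flatten the dispersive term. A WKB parametrix then gives a dispersive estimate on short time intervals, and the resulting Strichartz estimates are added up. Finally, the proof of the contraction estimate of \cite{PN1} is run again with the new Strichartz estimate. We replace these parts as follows.
\begin{enumerate}
\item We localize in frequency \emph{before} passing to the arc length variable of \cite{ABZ2,Ng}. Ordinary composition is then enough, and its error is bounded by comparing two kernels (Lemma \ref{lem:change}).
\item We bound the $L^4_tL^\infty_x$ norm directly on the whole time interval, by differentiating an interaction functional (Section \ref{sec:inter}). This is the main point of the paper.
\item We estimate differences in the energy space $H^1\times H^{\frac12}$. There the Hamiltonian structure reduces the matter to Taylor's formula (Section \ref{sec:contr}).
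\end{enumerate}
No result of \cite{Ng} is used. What we take from the earlier theory of water waves is stated in Section \ref{sec:known}. These facts are also the starting point of \cite{Ng}, and none of them involves dispersion.

\subsection{Main results}
Let $I=[0,T]$ with $T\le1$, and set
\[
M_s(T)=\|(\eta,\psi)\|_{L^\infty(I;H^{s+\frac12}\times H^s)},\qquad
N_r(T)=\|(\eta,\psi)\|_{L^4(I;W^{r+\frac12,\infty}\times W^{r,\infty})}.
\]
The norm of the initial data is $M_s(0)$. We consider solutions of \eqref{ww} such that
\begin{equation}\label{class}
M_s(T)+N_r(T)<\infty,\qquad \inf_{t\in I}\dist(\eta(t),\Gamma)\ge h>0 .
\end{equation}
The letter $\cF$ stands for non-decreasing functions that depend only on $g$, $h$ and the indices. The next three theorems are the main results of \cite{Ng}.

\begin{theo}\label{th:Str}
Let $s>r>2$ and $\mu<\frac14$. Every solution of \eqref{ww} satisfying \eqref{class} obeys
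\[
N_{s-\frac12+\mu}(T)\le\cF\big(M_s(T)+N_r(T)\big).
\]
\end{theo}

\begin{theo}\label{th:apriori}
Let $2<r<s-\frac14$. Every solution of \eqref{ww} satisfying \eqref{class} obeys
\[
M_s(T)+N_r(T)\le\cF\Big(\cF(M_s(0))+T\cF\big(M_s(T)+N_r(T)\big)\Big).
\]
\end{theo}

\begin{theo}\label{th:Cauchy}
Let $2<r<s-\frac14$, and let $(\eta_0,\psi_0)\in H^{s+\frac12}(\R)\times H^s(\R)$ with $\dist(\eta_0,\Gamma)\ge h>0$. For some $T>0$, system \eqref{ww} has exactly one solution with these data in
\[
L^\infty([0,T];H^{s+\frac12}\times H^s)\cap L^4([0,T];W^{r+\frac12,\infty}\times W^{r,\infty}).
\]
It belongs to $C^0([0,T];H^{s_0+\frac12}\times H^{s_0})$ for all $s_0<s$, and $\inf_{[0,T]}\dist(\eta(t),\Gamma)>h/2$.
\end{theo}

\begin{rema}
The condition $r<s-\frac14$ means that $r<s-\frac12+\mu$ for some $\mu<\frac14$, as in \cite{Ng}. The time $T$ in Theorem \ref{th:Cauchy} depends on the data only through $h$ and a bound for $M_s(0)$. Theorem \ref{th:Str} extends to any bounded time interval by subdivision.
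\end{rema}

\section{Preliminaries}
From now on $s>r>2$. The constants in $\les$ depend only on $g$, $h$, the indices and an upper bound $M$ for $M_s(T)$. For a solution satisfying \eqref{class} we put
\[
n(t)=1+\|\eta(t)\|_{W^{r+\frac12,\infty}}+\|\psi(t)\|_{W^{r,\infty}},\qquad\text{so that}\quad \|n\|_{L^1(I)}\les1+N_r(T).
\]
The two lemmas of this section are standard. Their proofs are recalled in the appendix.

\subsection{Dyadic analysis}
Fix an even function $\varphi_0\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and let $\varphi=\varphi_0-\varphi_0(2\,\cdot)$. Set $S_j=\varphi_0(2^{-j}D)$, $\Delta_0=S_0$ and $\Delta_j=\varphi(2^{-j}D)$ for $j\ge1$. The Zygmund norm is $\|u\|_{C^\sigma_*}=\sup_j2^{j\sigma}\|\Delta_ju\|_{L^\infty}$, and $T_a$ is the paradifferential operator with symbol $a$.

\begin{lemm}\label{lem:dyadic}
Let $m\in C_c^\infty(\R\setminus\{0\})$, $\sigma\in\R$ and $p\in\{2,\infty\}$. For $\lambda\ge1$ and $b\in W^{1,\infty}(\R)$,
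\begin{align}
\|[m(D/\lambda),b]u\|_{L^p}&\le C\lambda^{-1}\|b'\|_{L^\infty}\|u\|_{L^p},\label{comm}\\
\|m(D/\lambda)T_bu-b\,m(D/\lambda)u\|_{L^p}&\le C\lambda^{-\sigma-\frac12-\frac1p}\|b\|_{W^{1,\infty}}\|u\|_{H^\sigma}.\label{para}
\end{align}
\end{lemm}

\subsection{Known results on the system}\label{sec:known}
When $\dist(\eta,\Gamma)\ge h$, one has $\|G(\eta)\psi\|_{H^{s-1}}\le\cF(\|\eta\|_{H^{s+1/2}})\|\psi\|_{H^s}$ by \cite[Theorem 3.12]{ABZ3}. Hence a solution satisfying \eqref{class} obeys
\begin{equation}\label{dt}
\|\partial_t\eta\|_{H^{s-1}}+\|\partial_t\psi\|_{H^{s-\frac32}}\les1 .
\end{equation}

\begin{theo}[{\cite[Proposition 4.1 and Theorem 1.1]{PN1}}]\label{th:PN}
Let $(\eta,\psi)$ solve \eqref{ww} and satisfy \eqref{class}. Set $c=(1+\eta_x^2)^{-\frac34}$ and $U=\psi-T_B\eta$.

$(i)$ There are fixed powers $p_0,q$ of $1+\eta_x^2$, and symbols $p_1,\omega$ of the form $F(\eta_x,\xi)\eta_{xx}$, with $F$ smooth for $\xi\ne0$ and homogeneous in $\xi$ of degree $-\frac12$ and $\frac12$ respectively, such that
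\[
\Phi=T_{p_0}|D|^{\frac12}\eta+T_{p_1}\eta+iT_qU
\]
satisfies
\begin{equation}\label{reduced}
\partial_t\Phi+T_V\partial_x\Phi+iT_c|D|^{\frac32}\Phi=f-iT_\omega\Phi,\qquad\|f(t)\|_{H^s}\les n(t).
\end{equation}

$(ii)$ One has $M_s(T)\le\cF\big(M_s(0)+T\cF(M_s(T))+T^{\frac34}N_r(T)\big)$.
\end{theo}

\begin{theo}[{\cite[Theorem 1.1]{ABZ1}, \cite[Theorem 1.2]{PN1}}]\label{th:smooth}
Data in $H^{s+\frac32}\times H^{s+1}$ with $\dist(\eta_0,\Gamma)>0$ give rise to a maximal solution in $C^0([0,T^*);H^{s+\frac32}\times H^{s+1})$. If $T^*<\infty$, then $M_s(T)+N_r(T)+\sup_{[0,T]}\dist(\eta(t),\Gamma)^{-1}\to\infty$ as $T\to T^*$.
\end{theo}

\subsection{Elliptic estimates}
Let $\alpha=\min(r-2,\frac14)$ and $\cS_h=\{\eta(x)-h<y<\eta(x)\}$. Note that $H^{s+\frac12}\subset W^{2+\alpha,\infty}$.

\begin{lemm}\label{lem:ell}
Let $\|\eta\|_{H^{s+1/2}}\le M$, and let $u\in H^1(\cS_h)$ be harmonic, with trace $f$ on the graph of $\eta$. Then, for some $\beta\in(0,\alpha]$ depending only on $M$ and the indices,
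\begin{align}
\|u\|_{C^{k,\alpha}(\overline{\cS_{h/2}})}&\les\|f\|_{W^{k+\alpha,\infty}}+\|u\|_{L^2(\cS_h)},\qquad k=1,2,\label{schauder}\\
|\nabla u(x,y)|&\les(\eta(x)-y)^{\beta-\frac12}\big(\|f\|_{W^{\frac12+\alpha,\infty}}+\|u\|_{L^2(\cS_h)}\big)\quad\text{in }\cS_{h/2}.\label{barrier}
\end{align}
\end{lemm}

The potential satisfies $\|\phi\|_{H^1(\cS_h)}\les\|\psi\|_{H^{1/2}}$, by minimality and Poincar\'e's inequality. Since $H^s\subset W^{1+\alpha,\infty}$, we deduce from \eqref{schauder} that
\begin{gather}
|\nabla\phi|\les1,\qquad|\nabla^2\phi|\les n(t)\qquad\text{in }\cS_{h/2},\label{phi}\\
\|(V,B,\partial_t\eta)\|_{L^\infty}\les1,\qquad\|(V,B,\partial_t\eta)\|_{W^{1,\infty}}\les n(t).\label{VB}
\end{gather}

\section{An interaction estimate}\label{sec:inter}

\subsection{Motivation and statement}
Since $\|w\|_{L^4L^\infty}^2=\||w|^2\|_{L^2L^\infty}$, Bernstein's inequality reduces a Strichartz estimate to $L^2_{t,x}$ bounds for the dyadic pieces of $|w|^2$. For the Schr\"odinger equation such bounds are due to Ozawa and Tsutsumi \cite{OT}, and Planchon and Vega \cite{PV} obtained them from bilinear virial identities. Ifrim and Tataru developed interaction identities, including translated copies of the solution, for paradifferential Schr\"odinger flows \cite{IT3} and for general dispersion relations \cite{IT4}. See also the div-curl method of \cite{TZ}.

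We use the same principle. It suits our problem because a flow on the line preserves the order of points, so that $\iint_{x<x'}\rho(x)\tilde\rho(x')\,dx\,dx'$ does not change when both densities are transported by the same velocity $W$.

\begin{prop}\label{prop:key}
Let $J\subset\R\setminus\{0\}$ be a compact interval, $\lambda\ge2$ and $I=[0,T]$ with $T\le1$. Let $W\in L^1(I;W^{1,\infty})$ be real, and set $K=1+\|\partial_xW\|_{L^1L^\infty}$. If $w\in W^{1,1}(I;L^2)$ has spectrum in $\lambda J$ and
\[
(\partial_t+W\partial_x+i|D|^{\frac32})w=F,
\]
then, with $C$ depending only on $J$,
\[
\|w\|_{L^4L^\infty}\le CK^{\frac14}\lambda^{\frac14}(\log\lambda)^{\frac12}\big(\|w\|_{L^\infty L^2}+\lambda^{-\frac12}\|F\|_{L^1L^2}\big).
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:key}}
We may assume that $\|w\|_{L^\infty L^2}\le1$ and $\|F\|_{L^1L^2}\le\lambda^{\frac12}$. For $\xi_1,\xi_2\in\lambda J$ set
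\[
b(\xi_1,\xi_2)=\frac{a(\xi_1)-a(\xi_2)}{\xi_1-\xi_2}=\int_0^1a'\big(\sigma\xi_1+(1-\sigma)\xi_2\big)\,d\sigma,\qquad a(\xi)=|\xi|^{\frac32}.
\]

\noindent\textbf{Step 1. The interaction identity.}
Given $z\in\R^3$, let $(y_1,y_2,y_3,y_4)=(z_1,z_3-z_2,z_3,0)$ and $w_k(t,x)=w(t,x+y_k)$. Each $w_k$ solves the equation with the \emph{same} $W$ and with the source
\[
F_k=F(\cdot+y_k)+\big(W-W(\cdot+y_k)\big)\partial_xw_k,\qquad\|F_k\|_{L^1L^2}\le\lambda^{\frac12}+CK\lambda|z|.
\]
Define a density and a flux by
\[
\rho_{12}=w_1\overline{w_2},\qquad
j_{12}=\frac1{(2\pi)^2}\iint e^{ix(\xi_1-\xi_2)}b(\xi_1,\xi_2)\,\hat w_1(\xi_1)\overline{\hat w_2(\xi_2)}\,d\xi_1d\xi_2,
\]
and define $\rho_{34}$, $j_{34}$ likewise. As $\partial_xj_{12}=i\big(a(D)w_1\,\overline{w_2}-w_1\overline{a(D)w_2}\big)$, we have
\[
\partial_t\rho_{12}+\partial_x(W\rho_{12}+j_{12})=e_{12}:=(\partial_xW)\rho_{12}+F_1\overline{w_2}+w_1\overline{F_2},
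\]
and similarly for $\rho_{34}$. The densities lie in $W^{1,1}(I;L^1)$ and have $L^1$ norm at most $1$. For a.e. $t$, the total fluxes have integrable derivatives and vanish at infinity, by the Riemann--Lebesgue lemma. Therefore
\[
\frac d{dt}\iint_{x<x'}\rho_{12}(x)\rho_{34}(x')\,dx\,dx'=\int\Big(\rho_{12}(W\rho_{34}+j_{34})-(W\rho_{12}+j_{12})\rho_{34}\Big)dx+e(t),
\]
where $|e(t)|\le\|e_{12}(t)\|_{L^1}+\|e_{34}(t)\|_{L^1}$. The two terms containing $W$ cancel. Integrating in time, we find
\begin{equation}\label{Q}
\cQ(z):=\int_I\int(\rho_{12}j_{34}-j_{12}\rho_{34})\,dx\,dt,\qquad|\cQ(z)|\le CK\big(\lambda^{\frac12}+\lambda|z|\big).
\end{equation}

\noindent\textbf{Step 2. Averaging over the translations.}
By Plancherel's formula, $\cQ$ is an integral over the hyperplane $\xi_1-\xi_2+\xi_3-\xi_4=0$. Write $\xi_3=\xi_2+\theta$, $\xi_4=\xi_1+\theta$ and $\Xi=(\xi_1,\xi_2,\theta)$. The translations contribute the factor $e^{iz\cdot\Xi}$. Since $b$ is symmetric,
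\[
b(\xi_3,\xi_4)-b(\xi_1,\xi_2)=\theta\Lambda(\Xi),\qquad
\Lambda(\Xi)=\int_0^1\!\!\int_0^1a''\big(\sigma\xi_1+(1-\sigma)\xi_2+\tau\theta\big)\,d\sigma\,d\tau .
\]
Thus
\begin{equation}\label{QF}
\cQ(z)=\int_{\R^3}e^{iz\cdot\Xi}\,\theta\Lambda(\Xi)\Psi(\Xi)\,d\Xi,
\end{equation}
where $\Psi$ is the integrable function
\[
\Psi(\Xi)=\frac1{(2\pi)^3}\int_I\hat w(\xi_1)\overline{\hat w(\xi_1+\theta)}\;\overline{\hat w(\xi_2)}\hat w(\xi_2+\theta)\,dt .
\]
Observe that
\begin{equation}\label{Psi}
\iint\Psi\,d\xi_1d\xi_2=\frac1{2\pi}\int_I\big|\widehat{|w|^2}(t,\theta)\big|^2dt .
\end{equation}

The support of $\Psi$ lies in $\lambda\mathcal K$, where $\mathcal K=\{\Xi:\xi_1,\xi_2,\xi_1+\theta,\xi_2+\theta\in J\}$. For $\Xi\in\mathcal K$, the argument of $a''(\xi)=\frac34|\xi|^{-\frac12}$ in $\Lambda$ stays in $J$, by convexity. Hence $\Lambda$ is smooth and positive near the compact set $\mathcal K$, and it is homogeneous of degree $-\frac12$. Choose $m_1\in C_c^\infty(\R^3)$ equal to $1/\Lambda$ on $\mathcal K$, and let $m_2(\theta)=\varphi(\theta)^2/\theta\in C_c^\infty(\R)$. For $\nu=2^k$, $k\ge1$, we have on the support of $\Psi$
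\[
\theta\Lambda(\Xi)\,m_1(\Xi/\lambda)\,m_2(\theta/\nu)=\nu\lambda^{-\frac12}\varphi(\theta/\nu)^2 .
\]
Multiply this by $\Psi$, integrate, and expand $m_1$, $m_2$ by Fourier inversion. By \eqref{Psi} and \eqref{QF},
\[
\nu\lambda^{-\frac12}\big\|\Delta_k|w|^2\big\|_{L^2L^2}^2
=\frac1{(2\pi)^4}\int_{\R^3}\!\int_\R\hat m_1(z)\hat m_2(\tau)\,\cQ\Big(\frac z\lambda+\frac\tau\nu(0,0,1)\Big)d\tau\,dz .
\]
Since $\hat m_1$ and $\hat m_2$ are fixed Schwartz functions, \eqref{Q} gives
\begin{equation}\label{bilinear}
\nu\big\|\Delta_k|w|^2\big\|_{L^2L^2}^2\le CK\lambda^{\frac12}\Big(\lambda^{\frac12}+\frac\lambda\nu\Big).
\end{equation}

\noindent\textbf{Step 3. Summation.}
Let $2^{k_0}\le\lambda^{\frac12}<2^{k_0+1}$. For $k>k_0$, Bernstein's inequality and \eqref{bilinear} give $\|\Delta_k|w|^2\|_{L^2L^\infty}\le C(K\lambda)^{\frac12}$. Only $O(\log\lambda)$ of these pieces are nonzero. For the remaining part,
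\[
\|S_{k_0}|w|^2\|_{L^\infty_x}\le C2^{k_0}\|w\|_{L^2}^2\le C\lambda^{\frac12}.
\]
As $T\le1$, we conclude that $\||w|^2\|_{L^2L^\infty}\le C(K\lambda)^{\frac12}\log\lambda$. \qed

\section{The semi-classical Strichartz estimate}\label{sec:Str}

\subsection{Change of variable}
Proposition \ref{prop:key} tolerates a source of size $\lambda^{\frac12}$. So we only need to know how $|D|^{\frac32}$ transforms to leading order.

\begin{lemm}\label{lem:change}
Let $\chi:\R\to\R$ satisfy $1\le\chi'\le L_0$ and $|\chi''|\le L_0$, and let $\kappa=\chi^{-1}$. For $m\in C_c^\infty(\R)$, $\lambda\ge1$ and $u\in L^2$,
\[
\big[m(D/\lambda)(u\circ\kappa)\big](\chi(x))=\frac1{2\pi}\int e^{ix\xi}\,m\Big(\frac\xi{\lambda\chi'(x)}\Big)\hat u(\xi)\,d\xi+Ru(x),
\]
where $\lambda\|Ru\|_{L^2}+\lambda^{\frac12}\|Ru\|_{L^\infty}\le C(m,L_0)\|u\|_{L^2}$.
\end{lemm}

\begin{proof}
Let $\check m$ be the inverse Fourier transform of $m$. The kernel of $R$ is
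\[
\lambda\chi'(y)\,\check m\big(\lambda(\chi(x)-\chi(y))\big)-\lambda\chi'(x)\,\check m\big(\lambda\chi'(x)(x-y)\big).
\]
The two arguments of $\check m$ have the same sign, are at least $\lambda|x-y|$ in modulus, and differ by at most $L_0\lambda|x-y|^2$. Thus the kernel is bounded by
\[
C\big(\lambda|x-y|+\lambda^2|x-y|^2\big)(1+\lambda|x-y|)^{-4}\le C(1+\lambda|x-y|)^{-2},
\]
and Young's inequality concludes the proof.
\end{proof}

\subsection{Estimate of the dyadic pieces}

\begin{prop}\label{prop:Phi}
In the setting of Theorem \ref{th:PN}, for all $j\ge1$,
\[
\|\Delta_j\Phi\|_{L^4(I;L^\infty)}\les j^{\frac12}2^{-j(s-\frac14)}\big(1+\|n\|_{L^1(I)}\big)^{\frac54}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1. Frequency localization.}
Since $B$ and $\eta_{xx}$ are bounded, $\|\Phi\|_{H^s}+\|T_\omega\Phi\|_{H^{s-1/2}}\les1$. Let $\lambda=2^j$, fix a sign, and set
\[
u=\lambda^s\varphi_\pm(D/\lambda)\Phi,\qquad\varphi_\pm=\varphi\,\mathbf 1_{\pm\xi>0}.
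\]
Then $\|u\|_{L^2}\les1$ and $\|\partial_xu\|_{L^2}\les\lambda$. We apply $\lambda^s\varphi_\pm(D/\lambda)$ to \eqref{reduced} and use \eqref{para} with $p=2$, for $(b,\sigma)=(V,s-1)$ and for $(b,\sigma)=(c,s-\frac32)$. In view of \eqref{VB}, we get
\begin{equation}\label{equ}
\big\|(\partial_t+V\partial_x+ic|D|^{\frac32})u\big\|_{L^2}\les\lambda^{\frac12}n(t).
\end{equation}

\noindent\textbf{Step 2. Arc length.}
Let $\chi(t,x)=\int_0^x\sqrt{1+\eta_x^2}\,dx'$ and $\kappa(t)=\chi(t)^{-1}$, so that $c=\chi_x^{-3/2}$. The hypotheses of Lemma \ref{lem:change} hold with $L_0$ depending only on $M$ and $s$. By \eqref{dt} and \eqref{VB},
\[
|\partial_t\chi|\le\|\eta_x\|_{L^2}\|\partial_t\eta_x\|_{L^2}\les1,\qquad|\partial_t\chi_x|\le|\partial_t\eta_x|\les n(t).
\]
Hence $(t,x)\mapsto(t,\chi)$ is bi-Lipschitz, and $W=(\partial_t\chi+V\chi_x)\circ\kappa$ satisfies $\|W\|_{W^{1,\infty}}\les n(t)$. The function $v=u\circ\kappa$ belongs to $W^{1,1}(I;L^2)$, and
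\[
\|v\|_{L^2}\les1,\qquad\|\partial_xv\|_{L^2}\les\lambda,\qquad(\partial_t+W\partial_x)v=\big[(\partial_t+V\partial_x)u\big]\circ\kappa .
\]

Let $J=\pm[\frac1{4L_0},4]$. Choose $m,\tilde m\in C_c^\infty(\R)$ such that $m$ is supported in $J$, $m=1$ on $\pm[\frac1{2L_0},2]$, and $\tilde m(\xi)=|\xi|^{\frac32}$ on $J$. For $\xi$ in the spectrum of $u$,
\[
m\big(\xi/(\lambda\chi_x)\big)=1,\qquad\lambda^{\frac32}\tilde m\big(\xi/(\lambda\chi_x)\big)=c|\xi|^{\frac32}.
\]
Set $w=m(D/\lambda)v$. Lemma \ref{lem:change} for $m$ gives $\|u\|_{L^\infty}\les\|w\|_{L^\infty}+1$. The same lemma for $\tilde m$, together with \eqref{equ}, gives
\[
\big\|\big(\partial_t+W\partial_x+i\lambda^{\frac32}\tilde m(D/\lambda)\big)v\big\|_{L^2}\les\lambda^{\frac12}n(t).
\]
Now apply $m(D/\lambda)$. By \eqref{comm}, $\|[m(D/\lambda),W]\partial_xv\|_{L^2}\les n(t)$, so
\[
\big\|(\partial_t+W\partial_x+i|D|^{\frac32})w\big\|_{L^2}\les\lambda^{\frac12}n(t).
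\]
Proposition \ref{prop:key} yields $\|u\|_{L^4L^\infty}\les\lambda^{\frac14}(\log\lambda)^{\frac12}(1+\|n\|_{L^1})^{\frac54}$. It remains to add the contributions of the two signs.
\end{proof}

\section{The contraction estimate}\label{sec:contr}
Given two pairs $(\eta_i,\psi_i)$, we write $\delta\eta=\eta_1-\eta_2$, and likewise for other quantities. We set
\[
\cD=\|\delta\eta\|_{H^1}+\|\delta\psi\|_{H^{\frac12}}.
\]

\begin{prop}\label{prop:contr}
Let $s>r>2$ and $M,h>0$. There are $T_0\in(0,1]$ and $C>0$ with the following property. If two solutions of \eqref{ww} satisfy \eqref{class} with $T\le T_0$ and $M_s(T)\le M$, and if $\|\delta\eta(0)\|_{L^\infty}\le T_0$, then
\[
\cD(t)\le C\exp\Big(C\int_0^tn_2(t')\,dt'\Big)\cD(0),\qquad t\in I,
\]
where $n_2$ is the function $n$ of the second solution.
\end{prop}

We apply the relative energy method \cite{Da,GLT} to Zakharov's Hamiltonian. For the free boundary Euler equations without surface tension, a difference estimate at the energy level is proved in \cite{IPTT} with another functional.

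\subsection{The equations on a fixed domain}
Fix $\eta_*$ with $\|\eta_*\|_{H^{s+1/2}}\le M$ and $\dist(\eta_*,\Gamma)\ge h$, and let $\Omega_*$ be the fluid domain under it. Let $0<\eps\le\min(1,h/4)$, to be chosen later, and set
\[
d=\eta_*(x)-y,\qquad\vartheta=\max(1-d/\eps,0),\qquad\cS=\{0<d<\eps\}.
\]
Call a pair $(\eta,\psi)$ \emph{admissible} if its norm in $H^{s+\frac12}\times H^s$ is at most $M$, $\dist(\eta,\Gamma)\ge h$ and $\|\eta-\eta_*\|_{L^\infty}\le\eps/2$. For such a pair, with domain $\Omega$ and potential $\phi$, define on $\Omega_*$
\[
\rho=y+\vartheta(\eta-\eta_*),\qquad\tilde\phi=\phi(x,\rho),\qquad Z=(P,Q)=(\nabla\rho,\nabla\tilde\phi).
\]
The map $(x,y)\mapsto(x,\rho)$ is bi-Lipschitz from $\Omega_*$ onto $\Omega$. In $\cS$ we have $\eta-\rho=\rho_y\,d$, so $\cS$ is sent into $\cS_{h/2}$. By \eqref{phi}, \emph{uniformly in $\eps$},
\begin{equation}\label{Z}
\tfrac12\le\rho_y\le\tfrac32\ \text{ and }\ |Z|\les1\ \text{ in }\cS,\qquad P=(0,1)\ \text{ outside }\cS .
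\end{equation}
Unless stated otherwise, the other constants in this section may depend on $\eps$.

With $z=(\eta,\eta_x)$, the densities of kinetic and potential energy are
\[
L(Z)=\frac12A(P)Q\cdot Q,\quad A(P)=\begin{pmatrix}\rho_y&-\rho_x\\-\rho_x&(1+\rho_x^2)/\rho_y\end{pmatrix},\qquad
\ell(z)=\frac g2\eta^2+\sqrt{1+\eta_x^2}-1 .
\]
By \eqref{Z}, $A(P)$ is uniformly positive definite. Let $\mathcal V$ be the Hilbert space of functions $w$ on $\Omega_*$ with $\nabla w\in L^2$ and with trace $w_*\in L^2(\R)$ on the graph of $\eta_*$.

\begin{lemm}\label{lem:weak}
$(i)$ For an admissible pair, and for all $\zeta\in H^1(\R)$ and $w\in\mathcal V$,
\begin{equation}\label{weak}
\int_\R(\cR_1w_*-\cR_2\zeta)=\int_{\Omega_*}L'(Z)\cdot\big(\nabla(\vartheta\zeta),\nabla w\big)+\int_\R\ell'(z)\cdot(\zeta,\zeta_x).
\end{equation}
$(ii)$ For two admissible pairs, $\|\delta Z\|_{L^2(\Omega_*)}+\|\delta\cR\|_{H^{-1}\times H^{-1}}\les\cD$.
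\end{lemm}

\begin{proof}
$(i)$ Let $w^\sharp$ and $\zeta^\sharp$ be the functions on $\Omega$ that correspond to $w$ and $\vartheta\zeta$. With the derivatives of $\phi$ evaluated at $(x,\rho)$, one computes
\[
\partial_PL=\big(-\rho_y\phi_x\phi_y,\ \tfrac12(\phi_x^2-\phi_y^2)+\rho_x\phi_x\phi_y\big).
\]
The integral over $\Omega_*$ is therefore equal to
\[
\int_\Omega\nabla\phi\cdot\nabla w^\sharp+\int_\Omega\big(-\phi_x\phi_y,\ \tfrac12(\phi_x^2-\phi_y^2)\big)\cdot\nabla\zeta^\sharp .
\]
By the minimality of $\phi$ we may replace $w$ by $\vartheta w$, so the bottom plays no role. Both vector fields are divergence free, and in $\cS_{h/2}$ they are square integrable and continuous up to the surface. There, their scalar products with $(-\eta_x,1)$ are $G(\eta)\psi$ and $\mathcal N$. The divergence theorem turns the sum into $\int(G(\eta)\psi\,w_*+\mathcal N\zeta)$. The last term in \eqref{weak} equals $\int(g\eta-H(\eta))\zeta$, which proves $(i)$.

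$(ii)$ We have $\delta P=\nabla(\vartheta\,\delta\eta)$, so $\|\delta P\|_{L^2}\les\cD$. Let $E\in\mathcal V$ have trace $\delta\psi$ and satisfy $\|\nabla E\|_{L^2}\les\|\delta\psi\|_{H^{1/2}}$. Subtract the two identities \eqref{weak}, with $\zeta=0$ and $w=\delta\tilde\phi-E$:
\[
\int_{\Omega_*}\big(A(P_1)\delta Q+\delta A\,Q_2\big)\cdot(\delta Q-\nabla E)=0 .
\]
Since $|\delta A\,Q_2|\les|\delta P|$ by \eqref{Z}, this gives $\|\delta Q\|_{L^2}\les\cD$. Next, \eqref{Z} implies $|L'(Z_1)-L'(Z_2)|\les|\delta Z|$. The bound on $\delta\cR$ then follows from \eqref{weak} with $w=\vartheta\tilde\zeta$ and arbitrary $\zeta,\tilde\zeta\in H^1(\R)$.
\end{proof}

\begin{lemm}\label{lem:dtZ}
Let $(\eta,\psi)$ be a solution which satisfies \eqref{class} and is admissible at all times. Then $t\mapsto\tilde\phi$ is Lipschitz with values in $\mathcal V$, and for a.e. $t$,
\[
|\partial_tP|\les n(t),\qquad|\partial_tQ|\les n(t)\,d^{\beta-\frac12}\qquad\text{in }\cS .
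\]
\end{lemm}

\begin{proof}
The first assertion follows from \eqref{dt} and Lemma \ref{lem:weak} $(ii)$, applied to the solution at two different times. The bound on $\partial_tP=\nabla(\vartheta\partial_t\eta)$ follows from \eqref{VB}. By the chain rule,
\[
\partial_t\tilde\phi=(\partial_t\phi)(x,\rho)+\vartheta\,\partial_t\eta\,\phi_y(x,\rho).
\]
By \eqref{dt}, \eqref{phi} and \eqref{VB}, the last term is $O(n(t))$ in $H^1\cap W^{1,\infty}$. Together with Poincar\'e's inequality, this shows that $\|\partial_t\phi\|_{H^1(\cS_h)}\les n(t)$ for a.e. $t$. The function $\partial_t\phi$ is harmonic, being a distributional derivative of $\phi$. Its trace is
\[
\partial_t\psi-B\partial_t\eta=H(\eta)-g\eta-\tfrac12(V^2+B^2),
\]
which is $O(n(t))$ in $W^{\frac12+\alpha,\infty}$ because $\frac52+\alpha\le r+\frac12$. We conclude by \eqref{barrier}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:contr}}
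Take $\eta_*=\eta_2(0)$. Once $\eps$ is fixed, \eqref{VB} lets us choose $T_0$ so that both solutions are admissible at all times. For a smooth scalar or vector function $f$, write
\[
f(Z_1|Z_2)=f(Z_1)-f(Z_2)-f'(Z_2)\delta Z .
\]
The relative energy is
\[
\cE_0=\int_{\Omega_*}L(Z_1|Z_2)+\int_\R\ell(z_1|z_2).
\]

\noindent\textbf{Step 1. Coercivity.}
We have
\[
L(Z_1|Z_2)=\tfrac12A(P_1)\delta Q\cdot\delta Q+\delta A\,Q_2\cdot\delta Q+\tfrac12A(P_1|P_2)Q_2\cdot Q_2\ge c_0|\delta Q|^2-C_0|\delta P|^2,
\]
\[
\ell(z_1|z_2)\ge c_0|\delta\eta_x|^2-C_0|\delta\eta|^2,\qquad
\|\delta P\|_{L^2}^2\le2\eps\|\delta\eta_x\|_{L^2}^2+C_0\eps^{-1}\|\delta\eta\|_{L^2}^2 .
\]
By \eqref{Z}, the constants $c_0,C_0>0$ do not depend on $\eps$. We now fix $\eps\le c_0/(4C_0)$ and obtain
\[
\cE_0\ge c_0\|\delta Q\|_{L^2}^2+\tfrac12c_0\|\delta\eta_x\|_{L^2}^2-C\|\delta\eta\|_{L^2}^2 .
\]
The trace and Poincar\'e inequalities in $\cS$ give $\|\delta\psi\|_{H^{1/2}}\les\|\delta Q\|_{L^2}+\|\delta\psi\|_{L^2}$. By interpolation, the last norm may be replaced by $\|\delta\psi\|_{H^{-1}}$. Also $|\cE_0|\les\cD^2$ by Lemma \ref{lem:weak} $(ii)$. Hence, for a large constant $C_1$,
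\[
\cE:=\cE_0+C_1\big(\|\delta\eta\|_{L^2}^2+\|\delta\psi\|_{H^{-1}}^2\big)\quad\text{satisfies}\quad\cD^2\les\cE\les\cD^2 .
\]

\noindent\textbf{Step 2. Time derivative.}
By Lemma \ref{lem:weak} $(ii)$, $|\frac d{dt}(\cE-\cE_0)|\les\cD^2$. For $\cE_0$ we use the pointwise identity
\[
\partial_tL(Z_1|Z_2)=\big(L'(Z_1)-L'(Z_2)\big)\cdot\partial_t\delta Z+L'(Z_1|Z_2)\cdot\partial_tZ_2
\]
and the same identity for $\ell$. All terms are integrable, since $\delta Z$, $\partial_tZ_i$, $\delta z$ and $\partial_tz_i$ belong to $L^\infty(I;L^2)$.

Subtract the two identities \eqref{weak}, with $\zeta=\partial_t\delta\eta$ and $w=\partial_t\delta\tilde\phi$. The left-hand side becomes $\int(\partial_t\delta\eta\,\partial_t\delta\psi-\partial_t\delta\psi\,\partial_t\delta\eta)=0$. So the terms containing $\partial_t\delta Z$ and $\partial_t\delta z$ have total integral zero, and
\[
\frac{d\cE_0}{dt}=\int_{\Omega_*}L'(Z_1|Z_2)\cdot\partial_tZ_2+\int_\R\ell'(z_1|z_2)\cdot\partial_tz_2 .
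\]
By Taylor's formula and \eqref{VB}, the second integral is $O(n_2\cD^2)$. In the first one, the coefficient of $\partial_tP_2$ is $O(|\delta Z|^2)$ in $\cS$, and $\partial_tP_2=0$ outside $\cS$. The coefficient of $\partial_tQ_2$ is
\[
\delta A\,\delta Q+A(P_1|P_2)Q_2=O(|\delta P|\,|\delta Z|),
\]
and it vanishes outside $\cS$. Lemma \ref{lem:dtZ} thus bounds the first integral by
\[
Cn_2\big(\|\delta Z\|_{L^2}+\|d^{\beta-\frac12}\delta P\|_{L^2(\cS)}\big)\|\delta Z\|_{L^2}.
\]
Finally, $|\delta P|\les|\delta\eta(x)|+|\delta\eta_x(x)|$, and $d^{2\beta-1}$ is integrable in the vertical variable. So the weighted norm is $O(\cD)$. We have proved $\frac d{dt}\cE\les n_2\,\cE$, and Gronwall's lemma concludes the proof. \qed

\section{Proof of Theorems \ref{th:Str}, \ref{th:apriori}, \ref{th:Cauchy}}

\begin{proof}[Proof of Theorem \ref{th:Str}]
The functions $|D|^{\frac12}\eta$ and $U$ are bounded in $H^s$, and $T_{p_1}\eta$ is bounded in $H^{s+1}$. By \eqref{para} with $p=\infty$, for $j\ge1$,
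\[
\big\|\Delta_j\Phi-p_0\Delta_j|D|^{\frac12}\eta-iq\Delta_jU\big\|_{L^\infty}\les2^{-j(s+\frac12)}.
\]
Here $\Delta_j|D|^{\frac12}\eta$ and $\Delta_jU$ are real, and $p_0,q\gtrsim1$. Taking real and imaginary parts, we deduce from Proposition \ref{prop:Phi} that
\[
2^{\frac j2}\|\Delta_j\eta\|_{L^4L^\infty}+\|\Delta_jU\|_{L^4L^\infty}\les j^{\frac12}2^{-j(s-\frac14)}(1+N_r(T))^{\frac54}.
\]
The pieces with $j=0$ are bounded by the Sobolev embedding. Summing in $j$, we bound $(\eta,U)$ in $L^4(I;C_*^{s+\mu'}\times C_*^{s-\frac12+\mu'})$ for any $\mu'\in(\mu,\frac14)$. Since $\psi=U+T_B\eta$ and $B$ is bounded, the same bound holds for $(\eta,\psi)$. This norm controls $N_{s-\frac12+\mu}(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:apriori}]
Let $Y=M_s(T)+N_r(T)$ and fix $r'\in(r,s-\frac14)$. We have $N_0(T)\le CT^{\frac14}M_s(T)$, and $N_{r'}(T)\le\cF(Y)$ by Theorem \ref{th:Str}. Interpolation gives $N_r(T)\le T^\gamma\cF(Y)$ for some $\gamma\in(0,\frac14)$. Together with Theorem \ref{th:PN} $(ii)$, this yields
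\[
Y\le\cF\big(M_s(0)+T^\gamma\cF(Y)\big).
\]
The stated form follows from the inequality $T^\gamma a\le1+Ta^{1/\gamma}$ for $a\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Cauchy}]
\textbf{Step 1. Uniform bounds.}
Let $M_0$ be the norm of the data. For large $k$, let $(\eta^k,\psi^k)$ be the solution on $[0,T_k^*)$ with data $(S_k\eta_0,S_k\psi_0)$ given by Theorem \ref{th:smooth}. Its norm $Y_k(T)=M_s(T)+N_r(T)$ is continuous in $T$, and $Y_k(0)\le M_0$. Take $\cF$ from Theorem \ref{th:apriori} with depth $h/2$, and set $M=1+M_0+\cF(\cF(M_0)+1)$.

Suppose that $Y_k(T)\le2M$ and $\dist(\eta^k(t),\Gamma)\ge h/2$ on $[0,T]$, where $T\le T_1$. If $T_1=T_1(M,h)$ is small and $k$ is large, Theorem \ref{th:apriori} and \eqref{VB} give
\begin{equation}\label{boot}
Y_k(T)\le M,\qquad\|\eta^k(t)-\eta_0\|_{L^\infty}\le\|S_k\eta_0-\eta_0\|_{L^\infty}+C(M,h)T_1\le h/4 .
\end{equation}
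In particular $\dist(\eta^k(t),\Gamma)\ge3h/4$. By continuity, \eqref{boot} holds for all $T\le T_1$ with $T<T_k^*$. Theorem \ref{th:smooth} then shows that $T_k^*>T_1$.

\noindent\textbf{Step 2. Convergence.}
Let $T=\min(T_0,T_1)$, with $T_0$ given by Proposition \ref{prop:contr} for $M$ and $h/2$. That proposition shows that $(\eta^k,\psi^k)$ is a Cauchy sequence in $C^0(I;H^1\times H^{\frac12})$. By interpolation with \eqref{boot}, it converges in $C^0(I;H^{s_0+\frac12}\times H^{s_0})$ for all $s_0<s$. By lower semicontinuity of the norms and Fatou's lemma, the limit satisfies $M_s(T)+N_r(T)\le M$. It also satisfies $\dist(\eta(t),\Gamma)\ge3h/4$. Lemma \ref{lem:weak} $(ii)$, with $\eta_*=\eta(t)$, shows that $\cR(\eta^k,\psi^k)\to\cR(\eta,\psi)$ in $H^{-1}\times H^{-1}$, uniformly in $t$. So the limit solves \eqref{ww}.

\noindent\textbf{Step 3. Uniqueness.}
Consider two solutions in the class of the theorem with the same data. Their surfaces depend continuously on $t$ in $L^\infty$, so both satisfy \eqref{class} for some depth $h'>0$. Proposition \ref{prop:contr}, applied on consecutive intervals of a fixed length, shows that they coincide.
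\end{proof}

\appendix
\section{Appendix}

\subsection{Paradifferential operators and proof of Lemma \ref{lem:dyadic}}
Let $\varpi$ be a smooth even function that vanishes near $0$ and equals $1$ for $|\xi|\ge1$. One sets
\[
T_au=\sum_{k\ge0}(S_{k-3}a)(x,D)\,\varpi(D)\Delta_ku,
\]
where $S_{k-3}$ acts on $a$ in the variable $x$. If $|\partial_\xi^la(x,\xi)|\le C_l|\xi|^{m-l}$ for all $l$, then $T_a$ maps $H^\sigma$ to $H^{\sigma-m}$ and $C_*^\sigma$ to $C_*^{\sigma-m}$, with norm controlled by finitely many of the $C_l$. For Lipschitz $b$, another choice of cut-offs changes $T_b$ by an operator of order $-1$, which does not affect \eqref{para}. See \cite{Me} for these facts.

The kernel of $[m(D/\lambda),b]$ is $\lambda\check m(\lambda(x-y))(b(y)-b(x))$, so Young's inequality gives \eqref{comm}. For bounded $\lambda$, each of the two terms in \eqref{para} satisfies the bound separately. For large $\lambda$, only a bounded number of indices $k$ contribute, all with $2^k\sim\lambda$, and
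\[
m(D/\lambda)T_bu-b\,m(D/\lambda)u=\sum_{2^k\sim\lambda}\Big(m(D/\lambda)\big((S_{k-3}b-b)\Delta_ku\big)+[m(D/\lambda),b]\Delta_ku\Big).
\]
Now use \eqref{comm} and the bounds
\[
\|S_{k-3}b-b\|_{L^\infty}\le C2^{-k}\|b'\|_{L^\infty},\qquad\|\Delta_ku\|_{L^p}\le C2^{k(\frac12-\frac1p-\sigma)}\|u\|_{H^\sigma}.
\]

\subsection{Proof of Lemma \ref{lem:ell}}
We apply local estimates from \cite{GT} on balls of a fixed small radius. By the mean value property and \cite[Theorems 8.25 and 8.27]{GT}, $u$ is continuous up to the graph, and $|u|\les\|f\|_{L^\infty}+\|u\|_{L^2(\cS_h)}$ in $\cS_{3h/4}$. Then \eqref{schauder} is the Schauder estimate up to the boundary: see \cite[Corollary 8.36]{GT} for $k=1$, and \cite[Corollary 6.7 and Lemma 6.18]{GT} for $k=2$.

For \eqref{barrier}, normalize the sum of the norms on the right to be $1$. Take polar coordinates $(R,\tau)$ centred at $X_0=(x,\eta(x))$, with $\tau$ measured from the downward vertical. The region under the graph lies in the sector $|\tau|\le\tau_0:=\frac\pi2+\arctan\|\eta_x\|_{L^\infty}<\pi$. Choose $\beta\in(0,\alpha]$ with $(\frac12+\beta)\tau_0<\frac\pi2$. On this sector, the harmonic function $R^{\frac12+\beta}\cos((\frac12+\beta)\tau)$ is comparable to $R^{\frac12+\beta}$. A fixed multiple of it therefore dominates $|u-u(X_0)|$ on the boundary of $\cS_{3h/4}\cap\{R<1\}$. The maximum principle and the boundedness of $u$ give $|u-u(X_0)|\les R^{\frac12+\beta}$ in $\cS_{3h/4}$. The interior gradient estimate, on a ball centred at $(x,y)$ with radius comparable to $\eta(x)-y$, yields \eqref{barrier}.

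\end{document}
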